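# A short proof of the Poisson scaling limit of the subcritical contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deshayes and Rolla proved that the infected regions of a subcritical contact process on $\mathbb Z^d$, started from full occupancy, converge after rescaling to a marked Poisson process. We give a short proof from self-duality and one elementary two-point estimate. It needs no distinguished infection path, no regeneration point and no correlation inequality.

## 1. Introduction

Fix $d\ge1$ and $0<\lambda<\lambda_c$. Let $\eta_t^A$ be the contact process on $\mathbb Z^d$ started from $A$, with infection rate $\lambda$ per neighbour and recovery rate $1$. Let $\|\cdot\|$ be the sup norm (any $\ell^p$ norm works verbatim), and put $B(r)=\{x\in\mathbb Z^d:\|x\|<r\}$.

The *shape* of a finite nonempty set $F$ is $\langle F\rangle=F-\min F$, where the minimum is lexicographic. The set $\Lambda$ of shapes thus consists of the finite sets with minimum $0$. Let $P_t(\zeta,\zeta')=\mathbb P(\eta_t^\zeta\ne\emptyset,\ \langle\eta_t^\zeta\rangle=\zeta')$, an irreducible sub-Markov kernel on $\Lambda$.

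The objects in the theorem are defined by the known Yaglom limit ([AEGR, Section 3]; see also [SS]). There are $\alpha>0$, a probability $\nu$ on $\Lambda$, and a function $h$ with values in $(0,\infty)$ such that

$$\nu P_t=e^{-\alpha t}\nu\qquad(t\ge 0),\tag{1}$$

and, for every finite nonempty $A$ and every $\zeta\in\Lambda$, as $t\to\infty$,

$$e^{\alpha t}\,\mathbb P(\eta_t^A\ne\emptyset)\to h(A),\qquad \mathbb P(\langle\eta_t^A\rangle=\zeta\mid\eta_t^A\neq\emptyset)\to\nu(\zeta).\tag{2}$$

By (1) and irreducibility, $\nu$ charges every shape. Put

$$h_0=h(\{0\}),\qquad m=\sum_{\zeta}\nu(\zeta)|\zeta|,\qquad \rho=h_0/m .$$

**Theorem** ([DR, Theorem 1.1]). *We have $0<\rho<\infty$. Suppose $R_t\to\infty$ and $R_te^{-\alpha t/d}\to0$. Join two sites of $\eta_t^{\mathbb Z^d}$ if their distance is less than $R_t$. For large $t$, almost surely all the resulting components are finite. Choose a site $x_D$ in each component $D$, by any rule. Then, as $t\to\infty$,*

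$$M_t=\sum_D\delta_{(e^{-\alpha t/d}x_D,\ \langle D\rangle)}$$

*converges in distribution to the Poisson process on $\mathbb R^d\times\Lambda$ with intensity $\rho\,du\otimes\nu$.*

### Previous work

The only earlier proof I know is that of Deshayes and Rolla [DR], which extends a one-dimensional method of Andjel, Ezanno, Groisman and Rolla [AEGR]. It conditions on a large box being infected and constructs a minimal infection path to that box. It then finds a regeneration ("break") point on the path, using favourable time intervals and the FKG inequality conditionally on the path.

To identify $\rho$, that proof imports the finiteness of $m$ from Sturm and Swart [SS], together with a weighted-norm limit theorem for $\alpha$-positive chains. It first treats $t^{2d+1}\ll R_t\ll e^{t^{1/3}}$, and reaches the other scales by a further argument. Later work on quasi-stationary distributions [AGR] uses a variant of the break points and relies on the argument of [DR] for their existence.

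### What is new

The contribution is the proof, which uses none of this machinery and treats all $R_t$ at once.

1. Infections started at distance $r$ are essentially independent for a time of order $r$. This gives a two-point estimate (Lemma 1).
2. That estimate gives $m<\infty$, and duality then expresses $h$ in terms of $\nu$ (Lemma 2). Inclusion–exclusion turns this formula into the intensity of each shape (Lemma 3). This step replaces the whole regeneration construction.
3. The same estimate shows that distinct components are far apart, and a telescoping product gives the Poisson limit.

Beyond the graphical construction, the only facts about the contact process that we take as input are (1) and (2), which are needed to state the theorem. An optional appendix shows that our estimate also yields (1) and (2) from exponential decay and classical Markov chain theory.

Several ingredients have precedents. The measure $\mu$ below and its dual relation to $h$ belong to the theory of eigenmeasures [Sw, SS], where $m<\infty$ and convergence in fixed windows were obtained by other means. Marking a cluster by its first point, under an "anticlustering" bound like (9), is standard in extreme value theory (see [BP]). The bound (13) is an elementary analogue of the one in [AGG]. The final percolation argument is as in [DR]. Everything we need from these sources is proved below.

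## 2. Preliminaries

Constants $c,C\in(0,\infty)$ depend only on $d$ and $\lambda$, and may change from line to line.

We use Harris' graphical construction [L]. The *marks of a site* are its recovery marks (rate $1$) and its outgoing arrows (rate $\lambda$ to each neighbour). Different sites have independent marks. We have $y\in\eta_t^x$ if a path leads from $(x,0)$ to $(y,t)$ along time lines and arrows without meeting a recovery mark, and $\eta_t^A=\bigcup_{x\in A}\eta_t^x$.

Let $p_t=\mathbb P(\eta_t^0\ne\emptyset)$. Every shape contains $0$, so (1) gives

$$p_t\le e^{-\alpha t}.\tag{3}$$

**Duality.** Reversing time and arrows shows that the random relation $\{(x,y):y\in\eta_t^x\}$ has the same law as its transpose. In particular, $\eta_t^{\mathbb Z^d}$ has the same law as

$$\xi_t=\{x:\eta_t^x\neq\emptyset\},$$

and **we prove the theorem for $\xi_t$**. Note that $\{\xi_t\cap A\ne\emptyset\}=\{\eta_t^A\ne\emptyset\}$.

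**Finite speed.** Let $L_s^x$ be the largest distance from $x$ reached by $\eta^x$ up to time $s$, and let $\kappa=2de\lambda$. Reaching distance $r$ requires a chain of $n=\lceil r\rceil$ successive arrows starting at $x$. The expected number of such chains in $[0,s]$ is $(2d\lambda s)^n/n!\le e^{\kappa s-n}$. Also $|\eta_s^0|\le(2L_s^0+1)^d$. Hence

$$\mathbb P(L_s^x\ge r)\le e^{\kappa s-r},\qquad \mathbb E|\eta_s^0|^k\le C_k(1+s)^{dk}.\tag{4}$$

Put $\beta=\kappa+2\alpha$, and for $s>0$ define

$$E_s^x=\{\eta_s^x\ne\emptyset\}\cup\{L_s^x\ge\beta s\}.$$

Until the infection from $x$ leaves $x+B(\beta s)$, it uses only marks of sites in that ball. So *$E_s^x$ is determined by the marks of the sites in $x+B(\beta s)$*. By (3) and (4),

$$\mathbb P(L_s^x\ge\beta s)\le e^{-2\alpha s},\qquad\mathbb P(E_s^x)\le2e^{-\alpha s}.\tag{5}$$

## 3. The two-point estimate

**Lemma 1.** *For all $t>0$ and $x\in\mathbb Z^d$,*

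$$\mathbb P(0,x\in\xi_t)\le Ce^{-\alpha t-c\|x\|}+4e^{-2\alpha t}.$$

*Proof.* The case $x=0$ is (3). If $0<2\beta s\le\|x\|$, then $E_s^0$ and $E_s^x$ depend on disjoint balls, so

$$\mathbb P(E_s^0\cap E_s^x)\le4e^{-2\alpha s}.\tag{6}$$

For such $s$, Hölder's inequality and (4) give

$$\mathbb E\big[|\eta_s^0|;\ \eta_s^x\ne\emptyset\big]\le\big(\mathbb E|\eta_s^0|^4\big)^{1/4}\,\mathbb P(E_s^0\cap E_s^x)^{3/4}\le C(1+s)^de^{-3\alpha s/2}\le Ce^{-4\alpha s/3}.\tag{7}$$

If $\|x\|\ge2\beta t$, the lemma follows from (6) with $s=t$. Otherwise take $s=\|x\|/(2\beta)<t$. If $0,x\in\xi_t$, then $\eta_s^x\ne\emptyset$, and the infection from some site of $\eta_s^0$ survives for a further time $t-s$. By the Markov property, (3) and (7),

$$\mathbb P(0,x\in\xi_t)\le e^{-\alpha(t-s)}\,\mathbb E\big[|\eta_s^0|;\ \eta_s^x\ne\emptyset\big]\le Ce^{-\alpha t-\alpha s/3}.\qquad\square$$

From now on write $R=R_t$ and $W=2R+2\beta t$. The hypothesis on $R_t$ gives

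$$|B(W)|\,e^{-\alpha t}\to0.\tag{8}$$

Therefore Lemma 1 yields

$$\Delta_t(r):=e^{\alpha t}\sum_{r\le\|x\|<W}\mathbb P(0,x\in\xi_t)\le Ce^{-cr}+o(1)\qquad(t\to\infty),\tag{9}$$

where the $o(1)$ does not depend on $r$. In particular, $\Delta_t(R)\to0$.

## 4. The intensity of each shape

Define a measure $\mu$ on the finite nonempty subsets of $\mathbb Z^d$ by $\mu(\{F\})=\rho\,\nu(\langle F\rangle)$.

**Lemma 2.** *We have $m<\infty$, so $0<\rho<\infty$. For every finite nonempty $A$,*

$$h(A)=\mu\{F:F\cap A\ne\emptyset\}.$$

*Proof.* Let $N=|\xi_t\cap A|$. By Cauchy–Schwarz and Lemma 1,

$$\mathbb P(\eta_t^A\neq\emptyset)=\mathbb P(N>0)\ge\frac{(\mathbb EN)^2}{\mathbb EN^2}\ge\frac{|A|^2p_t^2}{C|A|e^{-\alpha t}+4|A|^2e^{-2\alpha t}}.$$

Multiplying by $e^{\alpha t}$ and letting $t\to\infty$ gives $h(A)\ge h_0^2|A|/C$. By Fatou's lemma and (1),

$$\frac{h_0^2}{C}\,m\le\sum_\zeta\nu(\zeta)h(\zeta)\le\liminf_{t\to\infty}\ e^{\alpha t}\sum_\zeta\nu(\zeta)\,\mathbb P(\eta_t^\zeta\ne\emptyset)=1 .$$

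Thus $m<\infty$.

Write $A-F=\{a-y:a\in A,\ y\in F\}$. This is the set of $x$ for which $x+F$ meets $A$. Duality and translation invariance give

$$\mathbb E|\eta_t^A|=\sum_x\mathbb P(\eta_t^x\cap A\ne\emptyset)=\mathbb E|A-\eta_t^0|.\tag{10}$$

By (2), $e^{\alpha t}P_t(\zeta',\zeta)\to h(\zeta')\nu(\zeta)$. By (1), $e^{\alpha t}P_t(\zeta',\zeta)\le\nu(\zeta)/\nu(\zeta')$. Since $|A-\zeta|\le|A||\zeta|$ and $m<\infty$, dominated convergence applies to both sides of (10) after multiplication by $e^{\alpha t}$. It gives

$$h(A)\,m=h_0\sum_\zeta\nu(\zeta)\,|A-\zeta| .$$

Hence $h(A)=\rho\sum_\zeta\nu(\zeta)|A-\zeta|=\mu\{F:F\cap A\neq\emptyset\}$. $\square$

**Lemma 3.** *For $\zeta\in\Lambda$ let $q_t(\zeta)=e^{\alpha t}\,\mathbb P(\xi_t\cap B(R)=\zeta)$. Then*

$$\sum_{\zeta\in\Lambda}|q_t(\zeta)-\rho\nu(\zeta)|\to0 .$$

*Proof.* Fix $\zeta$ and $r$ with $\zeta\subseteq B(r)$. For $T\subseteq\zeta$ put $A_T=T\cup(B(r)\setminus\zeta)$. For every $F\subseteq\mathbb Z^d$, inclusion–exclusion gives

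$$\mathbf 1\{F\cap B(r)=\zeta\}=\sum_{T\subseteq\zeta}(-1)^{|T|}\,\mathbf 1\{F\cap A_T=\emptyset\}=-\sum_{T\subseteq\zeta}(-1)^{|T|}\,\mathbf 1\{F\cap A_T\ne\emptyset\}.$$

The second equality holds because $\zeta\neq\emptyset$. By (2) and Lemma 2, $e^{\alpha t}\,\mathbb P(\xi_t\cap A_T\ne\emptyset)\to\mu\{F:F\cap A_T\ne\emptyset\}$ for each $T$ (trivially if $A_T=\emptyset$). Hence

$$e^{\alpha t}\,\mathbb P(\xi_t\cap B(r)=\zeta)\to\mu\{F:F\cap B(r)=\zeta\}.$$

Since $0\in\zeta$, the left side differs from $q_t(\zeta)$ by at most $\Delta_t(r)$ once $R\ge r$. The right side is finite and decreases to $\mu(\{\zeta\})=\rho\nu(\zeta)$ as $r\to\infty$. By (9), it follows that $q_t(\zeta)\to\rho\nu(\zeta)$.

Finally, only finitely many shapes lie in $B(r)$, and $\sum_{\zeta\not\subseteq B(r)}q_t(\zeta)\le\Delta_t(r)$. So (9) upgrades pointwise convergence to convergence in $\ell^1$. $\square$

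## 5. Proof of the theorem

Let $f:\mathbb R^d\times\Lambda\to[0,\infty)$ vanish for $\|u\|\ge K$. Suppose that $|f(u,\zeta)-f(v,\zeta)|\le\omega(\|u-v\|)$ for some nondecreasing $\omega$ with $\omega(0+)=0$. Put $g=1-e^{-f}$. We show that

$$\mathbb E\exp\Big(-\int f\,dM_t\Big)\to e^{-I},\qquad I=\rho\int_{\mathbb R^d}\sum_\zeta\nu(\zeta)\,g(u,\zeta)\,du.\tag{11}$$

The limit is the Laplace functional of the required Poisson process. Our test functions include all nonnegative continuous functions of compact support ($\Lambda$ being discrete), so (11) implies convergence in distribution [R, Chapter 3]. They also include functions of $u$ alone, so no mass escapes to infinity in $\Lambda$. Until Step 4, $M_t$ denotes the sum over the finite components.

Put $\varepsilon=e^{-\alpha t/d}$ and $Q=B(K/\varepsilon)$, so that $|Q|=O(e^{\alpha t})$. Set $f(u,S)=g(u,S)=0$ for sets $S\notin\Lambda$, and define

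$$Z_x=(\xi_t-x)\cap B(R).$$

**Step 1: components can be read locally.** Let $G$ be the event that there are no $x\in\xi_t\cap Q$ and $y\in\xi_t$ with $R\le\|x-y\|<2R$. Then $\mathbb P(G^c)\le|Q|e^{-\alpha t}\Delta_t(R)\to0$.

On $G$, the component of any $x\in\xi_t\cap Q$ is $x+Z_x$. Indeed, these sites are joined to $x$, and every other site of $\xi_t$ is at distance more than $R$ from all of them. So every component meeting $Q$ has diameter less than $2R$. Moreover, $x\in Q$ is the minimum of a component exactly when $Z_x\in\Lambda$, and then $Z_x$ is the shape of that component.

Replacing each $x_D$ by $\min D$, we obtain on $G$

$$\Big|\int f\,dM_t-\sum_{x\in Q}f(\varepsilon x,Z_x)\Big|\le|\xi_t\cap Q|\;\omega(2\varepsilon R).$$

The right side tends to $0$ in mean, because $\mathbb E|\xi_t\cap Q|=O(1)$ and $\varepsilon R\to0$.

**Step 2: reduction to finite range.** Let

$$\xi_t^+=\{x:E_t^x\text{ occurs}\}\supseteq\xi_t,\qquad Z_x^+=(\xi_t^+-x)\cap B(R),\qquad Y_x=g(\varepsilon x,Z_x^+),\qquad a_x=\mathbb EY_x .$$

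By (5) and (8),

$$\sum_{x\in Q}\mathbb P(Z_x^+\ne Z_x)\le|Q|\,|B(R)|\,e^{-2\alpha t}\to0.\tag{12}$$

By Step 1 and (12), it suffices for (11) to prove that $\mathbb E\prod_{x\in Q}(1-Y_x)\to e^{-I}$. By (12), Lemma 3 and convergence of Riemann sums,

$$\sum_{x\in Q}a_x=\varepsilon^d\sum_{x\in Q}\sum_\zeta q_t(\zeta)\,g(\varepsilon x,\zeta)+o(1)\to I.$$

Also $a_x\le\mathbb P(E_t^x)\le2e^{-\alpha t}$. Hence $\prod_{x\in Q}(1-a_x)\to e^{-I}$.

**Step 3: factorisation.** All indices in this step lie in $Q$, ordered lexicographically. Write $y\sim x$ if $y<x$ and $\|x-y\|<W$. Let

$$U_x=\prod_{y<x}(1-Y_y),\qquad V_x=\prod_{y<x,\ y\not\sim x}(1-Y_y).$$

Each $Y_y\in[0,1]$ is determined by the marks of the sites in $y+B(W/2)$. So $Y_x$ is independent of $V_x$. Since $0\le V_x-U_x\le\sum_{y\sim x}Y_y$,

$$|\operatorname{Cov}(Y_x,U_x)|=|\operatorname{Cov}(Y_x,V_x-U_x)|\le\sum_{y\sim x}\big(\mathbb E[Y_xY_y]+a_xa_y\big).$$

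We have $\mathbb E[(1-Y_x)U_x]=(1-a_x)\,\mathbb EU_x-\operatorname{Cov}(Y_x,U_x)$. Induction along $Q$ therefore gives

$$\Big|\mathbb E\prod_x(1-Y_x)-\prod_x(1-a_x)\Big|\le\sum_x\sum_{y\sim x}\big(\mathbb E[Y_xY_y]+a_xa_y\big).\tag{13}$$

If $y<x$ and $\|x-y\|<R$, then $Y_xY_y=0$. Indeed, $Y_y\ne0$ forces $y\in\xi_t^+$. Then $Z_x^+$ contains $y-x<0$, so $Z_x^+\notin\Lambda$. For the remaining pairs, (5) gives

$$\mathbb E[Y_xY_y]\le\mathbb P(x,y\in\xi_t^+)\le\mathbb P(x,y\in\xi_t)+2e^{-2\alpha t}.$$

So the right side of (13) is at most

$$|Q|e^{-\alpha t}\big(\Delta_t(R)+6|B(W)|e^{-\alpha t}\big),$$

which tends to $0$ by (8) and (9). This proves (11).

**Step 4: there is no infinite component.** Tile $\mathbb Z^d$ by cubes of side $\lceil W\rceil$, indexed by $\mathbb Z^d$. Call a cube *occupied* if it meets $\xi_t^+$. This has probability at most $\theta_t=2\lceil W\rceil^de^{-\alpha t}$, and $\theta_t\to0$. Cubes whose indices are congruent modulo $2$ are occupied independently, and any $n$ distinct cubes include at least $n/2^d$ from one congruence class.

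An infinite component would give an infinite self-avoiding path of occupied cubes, with diagonal steps allowed. For large $t$, the probability that a given cube starts such a path of $n$ cubes is at most $3^{dn}\theta_t^{\,n/2^d}$, which tends to $0$ as $n\to\infty$. This completes the proof of the theorem. $\blacksquare$

## Appendix (optional): a short derivation of (1) and (2)

The proof above is complete as it stands. Here we show that estimate (7) also gives the known facts (1) and (2), starting from two classical results.

* **Exponential decay** [BG]. If $\lambda<\lambda_c$, then $p_t\le Ce^{-ct}$.
* **Kingman's theorem** [K]. Let $P_t$ be an irreducible sub-Markov transition function on a countable set, with $P_t(i,i)\to1$ as $t\downarrow0$. Then $\gamma=-\lim_{t\to\infty} t^{-1}\log P_t(i,j)$ exists and does not depend on $i,j$. If $\limsup_{t\to\infty} e^{\gamma t}P_t(i,i)>0$ for some $i$, then there are strictly positive vectors $h,\nu$ with $\nu P_t=e^{-\gamma t}\nu$ and $e^{\gamma t}P_t(i,j)\to h(i)\nu(j)$ for all $i,j$.

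Since $p_{s+t}\ge p_sp_t$, the limit $\alpha=-\lim t^{-1}\log p_t$ exists and (3) holds. Exponential decay gives $\alpha>0$. Estimates (4)–(7) used nothing else about $\alpha$, so they are available.

Let $b_t=\mathbb E|\eta_t^0|$. It is continuous and submultiplicative. From $b_t^n\ge b_{nt}\ge p_{nt}$ we get $b_t\ge e^{-\alpha t}$. Thus $e^{5\alpha t/4}b_t\to\infty$, and this function equals its running maximum at arbitrarily large times. Fix such a time $t$, so that $b_{t-s}\le e^{5\alpha s/4}b_t$ for $0\le s\le t$.

Let $n(x)$ be the expected number of $y$ with $y,y+x\in\eta_t^0$. Then $\mathbb E|\eta_t^0|^2=\sum_xn(x)$. By translation invariance and duality,

$$n(x)=\sum_z\mathbb P(0,x\in\eta_t^z)=\mathbb E|\eta_t^0\cap\eta_t^x| .$$

If $s=\|x\|/(2\beta)\le t$, the Markov property and (7) (which is trivial for $s=0$) give

$$n(x)\le b_{t-s}\,\mathbb E\big[|\eta_s^0|;\ \eta_s^x\ne\emptyset\big]\le Cb_t\,e^{-\alpha s/12}.$$

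By Hölder's inequality, (4) and (5), the remaining $x$ contribute in total at most

$$\mathbb E\big[|\eta_t^0|^2;\ L_t^0\ge\beta t\big]\le C(1+t)^{2d}e^{-3\alpha t/2}\le Cb_t .$$

Hence $\mathbb E|\eta_t^0|^2\le kb_t$, with $k$ independent of the chosen time $t$. It follows that $\mathbb E[|\eta_t^0|;\ |\eta_t^0|>2k]\le b_t/2$, and so

$$\mathbb P(1\le|\eta_t^0|\le2k)\ge \frac{b_t}{4k}\ge\frac{e^{-\alpha t}}{4k}.$$

A nonempty set of at most $2k$ sites becomes a singleton after one time unit with probability bounded below: it suffices that these sites send no arrow and that all but one of them recover. So $P_{t+1}(\{0\},\{0\})\ge ce^{-\alpha t}$ for arbitrarily large $t$. Together with (3), this shows that Kingman's theorem applies with $\gamma=\alpha$, which gives (1).

Fatou's lemma and (3) give $h(\{0\})\sum_\zeta\nu(\zeta)\le1$. We may therefore rescale $\nu$ and $h$ so that $\nu$ is a probability. Finally, the bound $e^{\alpha t}P_t(\zeta',\zeta)\le\nu(\zeta)/\nu(\zeta')$ allows us to sum Kingman's limit over $\zeta$. This gives both limits in (2). $\square$
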